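\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Ran}{\mathrm{Ran}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\tensora}{\otimes_{\A}}

\begin{document}

\title{Levi-Civita connections on bicovariant differential calculus: a short proof and two counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhowmick and Mukhopadhyay stated a metric-independent sufficient condition for a bicovariant differential calculus to have a unique bicovariant Levi-Civita connection for every bi-invariant metric. We show that the statement is false in this generality: uniqueness fails on the group $A_4$ and existence fails on $A_4\times\mathbb{Z}_2$. We give a short proof of a necessary and sufficient condition valid for all bi-invariant metrics, without cosemisimplicity or diagonalisability. It reduces to the original condition when the metric is a bimodule map or the braiding is involutive. We also reprove the statement on cocycle deformations.
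\end{abstract}

\maketitle

\section{Introduction}

Woronowicz (\cite{Wo}) attached to each bicovariant differential calculus on a Hopf algebra a canonical braiding and a space of two-forms. Levi-Civita connections for such calculi were studied by Heckenberger and Schm\"udgen (\cite{HS}) on $SL_q(N)$, $O_q(N)$ and $Sp_q(N)$. Bhowmick and Mukhopadhyay (\cite{BM}) proposed a theory for general calculi. This article is about the main theorem of \cite{BM}, and we use the definitions of that paper.

Some notation is needed to state the results. Let $(\E,d)$ be a bicovariant differential calculus on a Hopf algebra $\A$, let $V$ be its space of left-invariant one-forms, and let $\sigma$ be the braiding on $V\otimes V$. We put
\[ S=\Ker(\sigma-1),\qquad F=\Ran(\sigma-1). \]
If $\sigma$ is diagonalisable, $P$ will denote the idempotent with range $S$ and kernel $F$. The hypothesis of \cite{BM} is that
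\begin{equation}\label{hyp}
P_{23}:S\otimes V\longrightarrow V\otimes S\quad\text{is an isomorphism.}
\end{equation}
Theorem 1.3 of \cite{BM} (Theorems 7.9 and 8.9 there) has two parts. The first says that if $\A$ is cosemisimple, $\sigma$ is diagonalisable and \eqref{hyp} holds, then every bi-invariant pseudo-Riemannian metric has a unique bicovariant Levi-Civita connection. The second transports this connection to cocycle deformations.

Aschieri and Weber (\cite{AW}) pointed out that the proof of the first part tacitly assumes the metric to be central, that is, a bimodule map. This gap cannot be filled, because \emph{the first part is false as stated}.

\begin{thm}[Propositions \ref{nonunique} and \ref{nonexist}]\label{introcounter}
The algebras of functions on $A_4$ and on $A_4\times\mathbb{Z}_2$ carry bicovariant calculi and bi-invariant pseudo-Riemannian metrics satisfying all of the above hypotheses. In the first case there are infinitely many bicovariant Levi-Civita connections. In the second there is no Levi-Civita connection.
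\end{thm}

We therefore do not prove the statement as printed. We prove instead an exact criterion for all bi-invariant metrics, and deduce from it the theorem of \cite{BM} under the assumption that its proof uses. For a metric $g$, let $S^\perp\subseteq V\otimes V$ be the orthogonal space of $S$ for the pairing induced by $g$ on two-tensors (see \eqref{perp}).

\begin{thm}[Theorem \ref{main}, Corollaries \ref{corrected} and \ref{involutive}]\label{intromain}
Let $g$ be a bi-invariant pseudo-Riemannian metric. The triple $(\E,d,g)$ has exactly one Levi-Civita connection if and only if
\[ (S\otimes V)\cap(V\otimes S^\perp)=0, \]
and this connection is then bicovariant. If $g$ is a bimodule map and $\sigma$ is diagonalisable, the condition is equivalent to \eqref{hyp}. If $\sigma^2=1$, it holds for every $g$.
\end{thm}

The transport statement in the second part needs no correction.

\begin{thm}[Theorem \ref{twist}]\label{introtwist}
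Cocycle deformation is a bijection between the bi-invariant pseudo-Riemannian metrics of a calculus and those of its deformation. It is also a bijection between the bicovariant Levi-Civita connections of corresponding metrics.
\end{thm}

The proof of Theorem \ref{intromain} runs as follows. The metric turns a left-covariant connection into a single tensor $X\in V^{\otimes3}$. Metric compatibility says that $X$ lies in $V\otimes S^\perp$, and vanishing of the torsion prescribes $X$ modulo $S\otimes V$. These two subspaces are subcomodules of complementary dimensions. If they meet in zero, then $X$ is the preimage of a coinvariant vector under an isomorphism of comodules. This gives existence, uniqueness and bicovariance together.

Let us compare this with earlier work. The proof in \cite{BM} splits $\E\tensora\E$, constructs a reference torsionless connection, and corrects it by inverting an operator $\widetilde{\Phi_g}$. That operator is analysed through a chain of five maps. Bicovariance then needs a computation with matrix coefficients and a dimension count which uses cosemisimplicity. We need none of these steps. Our criterion is equivalent to the invertibility of $\widetilde{\Phi_g}$, whose sufficiency is Proposition 7.3 and Theorem 7.8 of \cite{BM} in the diagonalisable, cosemisimple case.

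The closest later work is \cite{AW}. It defines compatibility through a sum of connections, treats non-invariant metrics as well, and obtains a metric-independent condition for what it calls $\sigma$-central metrics. The restriction to central metrics is thus due to Aschieri and Weber. Our argument covers only bi-invariant metrics, but it does not need their theory of rational morphisms and sums of connections.

Several ingredients are borrowed. The reduction to left-invariant forms goes back to \cite{HS}. Comparing two subspaces of $V^{\otimes3}$ is the classical proof of the fundamental lemma of Riemannian geometry, and Mesland and Rennie (\cite{MR}) use a two-projection version of it for Hermitian connections. The identities \eqref{slide1} and \eqref{slide2}, and their use to make $\sigma$ self-adjoint, belong to Heckenberger's theory of $\sigma$-metrics (\cite[Section 2]{He}). The calculus and metric on $A_4$ were studied by Ngakeu, Majid and Lambert (\cite{NML}), with a different notion of Levi-Civita connection. As far as we know, Theorem \ref{introcounter} and the removal of cosemisimplicity are new.

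The article is arranged as follows. Section \ref{sec:calculus} recalls the definitions and restates them on $V$. Section \ref{sec:metrics} contains two facts about metrics. Theorems \ref{intromain}, \ref{introtwist} and \ref{introcounter} are proved in Sections \ref{sec:lc}, \ref{sec:twist} and \ref{sec:examples} respectively. No result of \cite{BM} or \cite{AW} is used.

Unadorned tensor products are over $\IC$. As in \cite{Wo}, the antipode $\kappa$ of $\A$ is bijective, which is automatic for cosemisimple $\A$. As in \cite{BM}, $V$ is finite dimensional. Left and right coactions are written $m_{(-1)}\otimes m_{(0)}$ and $m_{(0)}\otimes m_{(1)}$. The words comodule, colinear and coinvariant refer to right coactions unless stated otherwise. Subscripts such as those in $\sigma_{12}$ and $g_{23}$ indicate the tensor factors on which a map acts.

\section{Bicovariant calculi, metrics and connections}\label{sec:calculus}

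In this section we fix the definitions and express them in terms of the comodule $V$.

\subsection{Left-invariant forms and two-forms}

We will use the following standard facts (\cite[Sections 2--4]{Wo}).

\begin{itemize}
\item[(W1)] Multiplication gives bijections $V\otimes\A\to\E$ and $V\otimes V\otimes\A\to\E\tensora\E$. More generally, by the fundamental theorem of Hopf modules, a right submodule which is also a left subcomodule is generated by its left-invariant elements. The space $V$ is a right subcomodule of $\E$, and a right module under $v\triangleleft a=\kappa(a_{(1)})va_{(2)}$.
\item[(W2)] The braiding $\sigma$ is a bicovariant bimodule automorphism of $\E\tensora\E$ satisfying the braid relation. On $V\otimes V$ it is given by $\sigma(v\otimes w)=w_{(0)}\otimes v\triangleleft w_{(1)}$.
\item[(W3)] Let $\wedge$ be the quotient map onto $\Omega^2(\A)=(\E\tensora\E)/\Ker(\sigma-1)$. The differential extends to a bicovariant map $d:\E\to\Omega^2(\A)$ with $d(\rho a)=(d\rho)a-\rho\wedge da$.
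\end{itemize}

It follows that the left-invariant two-forms are the comodule $\Lambda=(V\otimes V)/S$, and that $\wedge:V\otimes V\to\Lambda$ and $d:V\to\Lambda$ are colinear.

\subsection{Metrics and connections}

\begin{defn}
A \emph{bi-invariant pseudo-Riemannian metric} is a bicovariant right $\A$-linear map $g:\E\tensora\E\to\A$ such that $g\sigma=g$, and such that $g(\rho\tensora\E)=0$ implies $\rho=0$. It need not be left $\A$-linear.
\end{defn}

\begin{lemma}\label{metrics}
Restriction to $V\otimes V$ is a bijection from the bi-invariant pseudo-Riemannian metrics onto the nondegenerate colinear forms $g:V\otimes V\to\IC$ with $g\sigma=g$.
\end{lemma}

\begin{proof}
A left-covariant map to $\A$ takes scalar values on $V\otimes V$. By (W1), the bicovariant right $\A$-linear maps are therefore exactly the maps $Ya\mapsto g(Y)a$, with $g$ a colinear form on $V\otimes V$. The equation $g\sigma=g$ can be tested on $V\otimes V$.

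Let $K=\{\rho:g(\rho\tensora\E)=0\}=\{\rho:g(\rho\tensora V)=0\}$. This is a right submodule. It is a left subcomodule because $\Delta g(\rho\tensora w)=\rho_{(-1)}\otimes g(\rho_{(0)}\tensora w)$ for $w\in V$. Hence $K=(K\cap V)\A$, and the two notions of nondegeneracy agree.
\end{proof}

A \emph{connection} is a linear map $\nabla:\E\to\E\tensora\E$ with $\nabla(\rho a)=\nabla(\rho)a+\rho\tensora da$. It is \emph{torsionless} if $\wedge\nabla+d=0$.

\begin{lemma}\label{connections}
Restriction to $V$ is a bijection from the left-covariant connections $\nabla$ onto the linear maps $N:V\to V\otimes V$. The connection is bicovariant if and only if $N$ is colinear. It is torsionless if and only if $\wedge N=-d$ on $V$.
\end{lemma}

\begin{proof}
A left-covariant connection maps $V$ into $V\otimes V$, and
\begin{equation}\label{extend}
\nabla(va)=N(v)a+v\tensora da\qquad(v\in V,\ a\in\A).
\end{equation}
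Conversely, by (W1) and the Leibniz rule, \eqref{extend} defines a connection for any $N$. As $d$ is bicovariant, so is the map $va\mapsto v\tensora da$. The map $va\mapsto N(v)a$ is always left-covariant, and it is right-covariant exactly when $N$ is colinear. Finally, $\wedge\nabla+d$ is right $\A$-linear by (W3), so it vanishes if it vanishes on $V$.
\end{proof}

For a linear map $L:V\to V\otimes V$, we put
\[ \Psi_g(L)=g_{23}(L\otimes\id):V\otimes V\to V. \]

\begin{defn}\label{deflc}
A left-covariant connection with restriction $N$ is \emph{compatible} with $g$ if $\Psi_g(\sigma N)$ vanishes on $S$. A \emph{Levi-Civita connection} is a left-covariant connection which is torsionless and compatible with $g$.
\end{defn}

For diagonalisable $\sigma$ this is the definition of \cite{BM}. Indeed, Definitions 6.1 and 6.3 there require that
\[ 2g_{23}\sigma_{12}(N\otimes\id)P(Y)\,a+g(Y)\,da=d(g(Y)a)\qquad(Y\in V\otimes V,\ a\in\A). \]
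Since $g(Y)$ is a scalar, this says that $\Psi_g(\sigma N)P=0$. Definition \ref{deflc} makes sense for any $\sigma$.

\section{Two facts about invariant metrics}\label{sec:metrics}

From now on $g$ is a bi-invariant pseudo-Riemannian metric. We first use it to turn maps into tensors, and then study the space $S^\perp$.

\subsection{Maps as tensors}

For a finite dimensional comodule $W$ and $X\in W\otimes V$, define $X^\flat:V\to W$ by $X^\flat(v)=(\id\otimes g)(X\otimes v)$.

\begin{lemma}\label{flat}
The map $X\mapsto X^\flat$ is a bijection from $W\otimes V$ onto $\Hom(V,W)$. The tensor $X$ is coinvariant if and only if $X^\flat$ is colinear.
\end{lemma}

\begin{proof}
Choose a basis $\{\omega_i\}$ of $V$. Let $\mathsf g$ be the matrix $(g(\omega_i\otimes\omega_j))$, let $(g^{ij})$ be its inverse, and put $C=\sum g^{ij}\omega_i\otimes\omega_j$. Then $((L\otimes\id)C)^\flat=L$ for every $L$, so the map is onto, and it is bijective by dimension.

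Write the coaction as $\omega_i\mapsto\sum_j\omega_j\otimes R_{ji}$. The matrix $R$ is invertible, with inverse $(\kappa(R_{ij}))$. Colinearity of $g$ reads $R^t\mathsf gR=\mathsf g$. Hence $R^{-1}=\mathsf g^{-1}R^t\mathsf g$, and so $R\mathsf g^{-1}R^t=\mathsf g^{-1}$. This says that $C$ is coinvariant. Thus $(L\otimes\id)C$ is coinvariant when $L$ is colinear. Conversely, if $X$ is coinvariant, then $X^\flat$ is a composite of colinear maps.
\end{proof}

\subsection{The orthogonal space of the symmetric tensors}

The form $g^{(2)}=g\,g_{23}$ on $V^{\otimes4}$ is a nondegenerate colinear pairing of $V\otimes V$ with itself. We define
\begin{equation}\label{perp}
S^\perp=\{Y\in V\otimes V: g^{(2)}(Y\otimes S)=0\},
\end{equation}
so that $\dim S^\perp=\dim\Lambda=\dim F$. This space is a subcomodule. In fact, for any colinear form $b:U\otimes W\to\IC$, the left radical $\{u:b(u\otimes W)=0\}$ is a subcomodule, since its elements satisfy
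\begin{equation}\label{radical}
b(u_{(0)}\otimes w)\,u_{(1)}=b(u_{(0)}\otimes w_{(0)})\,u_{(1)}w_{(1)}\kappa(w_{(2)})=b(u\otimes w_{(0)})\,\kappa(w_{(1)})=0
\end{equation}
for all $w\in W$.

\begin{prop}\label{selfadjoint}
On $V^{\otimes3}$ we always have
\begin{equation}\label{slide1}
g_{12}\sigma_{23}=g_{23}\sigma_{12}^{-1}.
\end{equation}
If $g$ is left $\A$-linear, or if $\sigma^2=1$, then we also have
\begin{equation}\label{slide2}
g_{23}\sigma_{12}=g_{12}\sigma_{23}^{-1}.
\end{equation}
Whenever \eqref{slide2} holds, $S^\perp=F$.
\end{prop}

\begin{proof}
By (W2) and the colinearity of $g$,
\[ g_{12}\sigma_{23}\sigma_{12}(u\otimes v\otimes w)=g(v_{(0)}\otimes w_{(0)})\,u\triangleleft(v_{(1)}w_{(1)})=g(v\otimes w)\,u. \]
This proves \eqref{slide1}, which is the same as \eqref{slide2} if $\sigma^2=1$. If $g$ is left $\A$-linear, then $g(u\triangleleft a_{(1)}\otimes v\triangleleft a_{(2)})=\kappa(a_{(1)})g(u\otimes v)a_{(2)}=\epsilon(a)g(u\otimes v)$. In that case \eqref{slide2} follows from
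\[ g_{23}\sigma_{12}\sigma_{23}(u\otimes v\otimes w)=w_{(0)}\,g(u\triangleleft w_{(1)}\otimes v\triangleleft w_{(2)})=g(u\otimes v)\,w. \]

Now assume \eqref{slide2}. On $V^{\otimes4}$ we have $g\,g_{12}=g\otimes g=g\,g_{34}$. Using \eqref{slide2} on the first three factors and \eqref{slide1} on the last three, we get
\[ g^{(2)}\sigma_{12}=g\,g_{12}\sigma_{23}^{-1}=g\,g_{34}\sigma_{23}^{-1}=g^{(2)}\sigma_{34}. \]
So $\Ran(\sigma-1)$ is orthogonal to $\Ker(\sigma-1)$. Thus $F\subseteq S^\perp$, and the dimensions agree.
\end{proof}

\section{Existence and uniqueness of Levi-Civita connections}\label{sec:lc}

We can now prove the criterion. Neither cosemisimplicity of $\A$ nor diagonalisability of $\sigma$ is assumed.

\begin{thm}\label{main}
Let $(\E,d)$ be a bicovariant differential calculus and $g$ a bi-invariant pseudo-Riemannian metric. There is exactly one Levi-Civita connection for $(\E,d,g)$ if and only if
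\begin{equation}\label{criterion}
(S\otimes V)\cap(V\otimes S^\perp)=0.
\end{equation}
In that case the Levi-Civita connection is bicovariant.
\end{thm}

\begin{proof}
By Lemmas \ref{connections} and \ref{flat}, the equation $\sigma N=X^\flat$ is a bijection between left-covariant connections and tensors $X\in V^{\otimes3}$. Under it, the bicovariant connections correspond to the coinvariant tensors.

We first translate metric compatibility. For $x,y,z,v,w\in V$,
\[ \Psi_g\big((x\otimes y\otimes z)^\flat\big)(v\otimes w)=x\,g(z\otimes v)\,g(y\otimes w)=x\,g^{(2)}(y\otimes z\otimes v\otimes w). \]
Hence
\begin{equation}\label{compat}
\Psi_g(X^\flat)|_S=0\quad\Longleftrightarrow\quad X\in V\otimes S^\perp.
\end{equation}

Next we translate the torsion. The map
\[ q=(\wedge\sigma^{-1})\otimes\id:V^{\otimes3}\to\Lambda\otimes V \]
is colinear, has kernel $S\otimes V$, and satisfies $q(X)^\flat=\wedge N$. Let $Z\in\Lambda\otimes V$ be the tensor with $Z^\flat=-d|_V$. It is coinvariant by Lemma \ref{flat}. The connection is torsionless if and only if $q(X)=Z$.

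The Levi-Civita connections are therefore the preimages of $Z$ under
\[ q:V\otimes S^\perp\longrightarrow\Lambda\otimes V. \]
This is a colinear map between comodules of the same dimension, and its kernel is the intersection in \eqref{criterion}. If the kernel is nonzero, $Z$ has no preimage or infinitely many. If it is zero, the map is an isomorphism of comodules, so the coinvariant vector $Z$ has exactly one preimage, and that preimage is coinvariant.
\end{proof}

Our first corollary is the corrected form of Theorem 7.9 of \cite{BM}.

\begin{corr}\label{corrected}
Suppose that $g$ is a bimodule map, or more generally that it satisfies \eqref{slide2}. Then there is exactly one Levi-Civita connection if and only if $(S\otimes V)\cap(V\otimes F)=0$, and it is then bicovariant. For diagonalisable $\sigma$, this condition is \eqref{hyp}.
\end{corr}

\begin{proof}
We have $S^\perp=F$ by Proposition \ref{selfadjoint}. For diagonalisable $\sigma$, the intersection is the kernel of the map in \eqref{hyp}, whose source and target have the same dimension.
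\end{proof}

\begin{corr}\label{involutive}
If $\sigma^2=1$, then \eqref{hyp} holds and every bi-invariant pseudo-Riemannian metric has exactly one Levi-Civita connection. This connection is bicovariant.
\end{corr}

\begin{proof}
Equation \eqref{slide2} holds for every $g$. The rest is the classical braid argument, also used in \cite[Proposition 7.11]{BM}. If $X\in(S\otimes V)\cap(V\otimes F)$, then $\sigma_{12}X=X$ and $\sigma_{23}X=-X$. Therefore $-X=\sigma_{12}\sigma_{23}\sigma_{12}X=\sigma_{23}\sigma_{12}\sigma_{23}X=X$, and $X=0$.
\end{proof}

One metric satisfying \eqref{slide2} is enough to settle the generic metric.

\begin{corr}\label{generic}
Suppose that $(S\otimes V)\cap(V\otimes F)=0$ and that some bi-invariant pseudo-Riemannian metric $g_0$ satisfies \eqref{slide2}. Then \eqref{criterion} holds for all bi-invariant pseudo-Riemannian metrics outside the zero set of a nonzero polynomial on the vector space of colinear forms with $g\sigma=g$.
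\end{corr}

\begin{proof}
The map $\Hom(V,S)\to\Hom(S,V)$, $L\mapsto\Psi_g(L)|_S$, is one half of the operator $\widetilde{\Phi_g}$ of \cite{BM}. It depends linearly on $g$, so its determinant in fixed bases is a polynomial in $g$. For nondegenerate $g$, \eqref{compat} identifies its kernel with the intersection in \eqref{criterion}. By Proposition \ref{selfadjoint}, the determinant is nonzero at $g_0$.
\end{proof}

\section{Cocycle deformations}\label{sec:twist}

In this section we transport the Levi-Civita equations along a cocycle deformation. Let $\gamma:\A\otimes\A\to\IC$ be a unital $2$-cocycle with convolution inverse $\bar\gamma$. Every normalised dual $2$-cocycle in the sense of \cite{BM} gives such a map. The Hopf algebra $\A_\gamma$ is the coalgebra $\A$ with the product $a*b=\gamma(a_{(1)},b_{(1)})\,a_{(2)}b_{(2)}\,\bar\gamma(a_{(3)},b_{(3)})$.

We use the following results of Majid and Oeckl (\cite[Theorem 2.5, Proposition 3.2, Corollary 3.4]{MO}). A bicovariant $\A$-bimodule $M$ becomes a bicovariant $\A_\gamma$-bimodule $M_\gamma$, with the same coactions, with
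\begin{equation}\label{action}
m*a=\gamma(m_{(-1)},a_{(1)})\,m_{(0)}a_{(2)}\,\bar\gamma(m_{(1)},a_{(3)}),
\end{equation}
and with the analogous left action. This is an isomorphism of braided monoidal categories, whose inverse is deformation by $\bar\gamma$. Its monoidal structure gives the bicovariant bimodule isomorphism
\[ \xi:\E_\gamma\otimes_{\A_\gamma}\E_\gamma\to(\E\tensora\E)_\gamma,\qquad \xi(m\otimes n)=\gamma(m_{(-1)},n_{(-1)})\,m_{(0)}\otimes n_{(0)}\,\bar\gamma(m_{(1)},n_{(1)}). \]
The pair $(\E_\gamma,d)$ is a bicovariant calculus with braiding $\sigma_\gamma=\xi^{-1}\sigma\xi$. Its two-forms are $\Omega^2(\A)_\gamma$, with wedge map $\wedge_\gamma=\wedge\xi$ and with the same $d$.

For comodules $U$ and $W$, put $J_{U,W}(u\otimes w)=u_{(0)}\otimes w_{(0)}\,\bar\gamma(u_{(1)},w_{(1)})$. These maps are bijective and natural with respect to colinear maps, and $J_{U,\IC}=\id$. The restriction of $\xi$ to $V\otimes V$ is $J=J_{V,V}$. The cocycle identity allows us to define
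\[ J_3=J_{V\otimes V,V}(J\otimes\id)=J_{V,V\otimes V}(\id\otimes J). \]

\begin{thm}\label{twist}
Let $(\E,d)$ be a bicovariant differential calculus and $\gamma$ a cocycle as above.
\begin{itemize}
\item[(i)] The map $g\mapsto g_\gamma=g\xi$ is a bijection between the bi-invariant pseudo-Riemannian metrics on $\E$ and those on $\E_\gamma$. It preserves left linearity.
\item[(ii)] The map $\nabla\mapsto\nabla_\gamma=\xi^{-1}\nabla$ is a bijection between the bicovariant Levi-Civita connections of $(\E,d,g)$ and those of $(\E_\gamma,d,g_\gamma)$. In particular, a unique bicovariant Levi-Civita connection deforms to the unique one of the deformed triple.
\item[(iii)] If $\sigma$ is diagonalisable and satisfies \eqref{hyp}, then so does $\sigma_\gamma$.
\end{itemize}
\end{thm}

\begin{proof}
(i) By \eqref{action} and its left analogue, a bicovariant map which is linear on one side remains so after deformation. Thus $g_\gamma$ is bicovariant and right linear, and it is left linear if $g$ is. Also $g_\gamma\sigma_\gamma=g\sigma\xi=g_\gamma$. The left radical $K$ of the restriction $gJ$ is a subcomodule of $V$ by \eqref{radical}. Hence $J(K\otimes V)=K\otimes V$, so $g(K\otimes V)=0$ and $K=0$. By Lemma \ref{metrics}, $g_\gamma$ is a metric. Deformation by $\bar\gamma$ gives the inverse map.

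(ii) Let $\nabla$ be a bicovariant connection with restriction $N$. For $v\in V$, the covariance of $N$ and $d$ gives
\[ \nabla(v*a)=\big(N(v_{(0)})a_{(1)}+v_{(0)}\tensora da_{(1)}\big)\bar\gamma(v_{(1)},a_{(2)})=N(v)*a+\xi(v\otimes da). \]
So $\nabla_\gamma$ is the bicovariant connection which Lemma \ref{connections} attaches to $N_\gamma=J^{-1}N$. Again, deformation by $\bar\gamma$ inverts this construction.

Since $\wedge_\gamma N_\gamma=\wedge N$, the two torsion conditions are equivalent. Naturality gives $(g_\gamma)_{23}=g_{23}J_3$, and then
\[ \Psi_{g_\gamma}(\sigma_\gamma N_\gamma)=g_{23}J_3(J^{-1}\sigma N\otimes\id)=g_{23}J_{V\otimes V,V}(\sigma N\otimes\id)=\Psi_g(\sigma N)J. \]
As $\Ker(\sigma_\gamma-1)=J^{-1}S$, the two compatibility conditions are equivalent too.

(iii) We have $\sigma_\gamma=J^{-1}\sigma J$ on $V\otimes V$. By naturality, $J_3$ intertwines $(\sigma_\gamma)_{12}$ with $\sigma_{12}$ and $(\sigma_\gamma)_{23}$ with $\sigma_{23}$. Condition \eqref{hyp} depends only on this pair of operators.
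\end{proof}

We recover the main application in \cite{BM} (Proposition 8.11 there), without any semisimplicity assumption on the group.

\begin{corr}
On a cocycle deformation of the classical calculus of a linear algebraic group, every bi-invariant pseudo-Riemannian metric has exactly one Levi-Civita connection, and it is bicovariant.
\end{corr}

\begin{proof}
Here $\sigma$ is the flip, so $\sigma_\gamma^2=1$ and Corollary \ref{involutive} applies.
\end{proof}

\section{Two counterexamples on finite groups}\label{sec:examples}

We now show that \eqref{hyp} cannot replace \eqref{criterion} for general bi-invariant metrics.

Let $G$ be a finite group and $\A$ its cosemisimple Hopf algebra of functions. A subset $\mathcal C\subseteq G\setminus\{1\}$ stable under conjugation determines a bicovariant calculus (see \cite{BDMS} and \cite[Section 2]{NML}). The space $V$ has a basis $\{e_r\}_{r\in\mathcal C}$, and its coaction corresponds to the action of $G$ on $\mathcal C$ by conjugation. With $\theta=\sum_re_r$, one has
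\[ \sigma(e_r\otimes e_s)=e_{rsr^{-1}}\otimes e_r,\qquad de_r=\theta\wedge e_r+e_r\wedge\theta. \]
The braiding permutes a basis, so it is diagonalisable. The space $S$ consists of the tensors whose coefficients are constant on each $\sigma$-orbit. The space $F$ consists of those whose coefficients sum to zero on each orbit.

In both examples the metric is
\[ g(e_r\otimes e_s)=\delta_{rs}. \]
This form is nondegenerate and conjugation invariant. It satisfies $g\sigma=g$, because $rsr^{-1}=r$ if and only if $s=r$. By Lemma \ref{metrics} it defines a bi-invariant pseudo-Riemannian metric. We write $\Psi$ for $\Psi_g$.

\subsection{Failure of uniqueness}

Let $\IF_4=\{0,1,\lambda,\lambda^2\}$, where $\lambda^2=\lambda+1$. We realise $G=A_4$ as the affine group of $\IF_4$. Let $\mathcal C$ consist of the four maps $r_a:z\mapsto a+\lambda(z-a)$, and write $e_a$ for $e_{r_a}$. Conjugation is then the affine action of $G$ on the labels $a\in\IF_4$. Put
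\[ a\circ b=\lambda a+\lambda^2b. \]
This operation is $G$-equivariant and bijective in each variable, and
\begin{equation}\label{ident}
a\circ a=a,\qquad b\circ(a\circ b)=a,\qquad b\circ a=a\circ b+(a+b).
\end{equation}
The braiding is $\sigma(e_a\otimes e_b)=e_{b\circ a}\otimes e_a$. The quantities $a\circ b$ and $a+b$ are coordinates on $\IF_4^2$. The braiding preserves the first and multiplies the second by $\lambda$. Hence $\sigma^3=1$, and $S$ has the basis
\[ e_x\otimes e_x,\qquad h_x=\sum_{a\circ b=x}e_a\otimes e_b\qquad(x\in\IF_4). \]

\begin{lemma}\label{hypholds}
This calculus satisfies \eqref{hyp}.
\end{lemma}

\begin{proof}
Let $X\in(S\otimes V)\cap(V\otimes F)$. As $X\in S\otimes V$, its coefficients have the form
\[ X(a,b,c)=\alpha(a\circ b,c)+\delta_{ab}\,\beta(a,c). \]
As $X\in V\otimes F$, they satisfy
\[ X(a,b,b)=0,\qquad\sum_{b\circ c=y}X(a,b,c)=0\qquad\text{for all }a,b,y. \]
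The first equation gives $\alpha(x,b)=0$ for $x\ne b$, and $\beta(a,a)=-\alpha(a,a)$. In the second, $\alpha$ can therefore contribute only when $c=a\circ b$, and this forces $y=a$ by \eqref{ident}. Put $s=\sum_x\alpha(x,x)$. For $y=a\circ c$, the second equation becomes
\[ \delta_{ac}\,s+\beta(a,c)=0. \]
Thus $\alpha(a,a)=s$ for every $a$, so $s=4s$ and $s=0$. It follows that $\alpha=\beta=0$.
\end{proof}

We define six colinear maps $V\to V\otimes V$ by
\[
\begin{aligned}
A(e_c)&=\theta\otimes e_c, & B(e_c)&=e_c\otimes\theta, & T(e_c)&=\theta\otimes\theta,\\
D(e_c)&=\textstyle\sum_ae_a\otimes e_a,\qquad & E(e_c)&=e_c\otimes e_c,\qquad & H(e_c)&=h_c.
\end{aligned}
\]
The maps $T,D,E,H$ take values in $S$. We have $\sigma B=A$ and $\sigma A(e_c)=\sum_ae_{c\circ a}\otimes e_a$. The following table is computed from these formulas. The row for $H$ uses the last two identities of \eqref{ident}.
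\[
\begin{array}{c|ccc}
L&\Psi(L)(e_c\otimes e_d)&\Psi(L)(e_x\otimes e_x)&\Psi(L)(h_x)\\ \hline
A&\delta_{cd}\,\theta&\theta&\theta\\
\sigma A&e_{c\circ d}&e_x&4e_x\\
T&\theta&\theta&4\theta\\
E&\delta_{cd}\,e_c&e_x&e_x\\
D&e_d&e_x&\theta\\
H&e_{d\circ c}&e_x&\theta
\end{array}
\]

\begin{prop}\label{nonunique}
For every $t\in\IC$, the map
\[ N_t=-A-B+T+4E-tD-(3-t)H \]
defines a bicovariant Levi-Civita connection. These connections are pairwise distinct.
\end{prop}

\begin{proof}
The map $N_t$ is colinear and $\wedge N_t=-\wedge(A+B)=-d$. Moreover,
\[ \sigma N_t=-\sigma A-A+T+4E-tD-(3-t)H. \]
By the table, $\Psi(\sigma N_t)$ sends $e_x\otimes e_x$ to $-e_x-\theta+\theta+4e_x-3e_x=0$. It sends $h_x$ to $-4e_x-\theta+4\theta+4e_x-3\theta=0$. So it vanishes on $S$. The connections are distinct because $D\neq H$.
\end{proof}

\subsection{Failure of existence}

We need one more fact about the calculus on $A_4$.

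\begin{lemma}\label{obstruction}
There is no linear map $L:V\to S$ with $\Psi(L)=\Psi(A)$ on $S$.
\end{lemma}

\begin{proof}
For $L:V\to V\otimes V$, write $L(e_c)=\sum L^{ab}_c\,e_a\otimes e_b$. If $M$ is a second such map, then
\[ \tr\big(\Psi(L)M\big)=\sum_{a,c,d}L^{ad}_cM^{cd}_a=\tr\big(\Psi(M)L\big). \]
Take $M=D-H$. It has values in $S$, and $\Psi(M)$ vanishes on $S$ by the table. Hence $\tr(\Psi(L)M)=0$ for every $L:V\to S$. On the other hand, $\Psi(A)M(e_x)=4\theta-\theta=3\theta$ for every $x$, so $\tr(\Psi(A)M)=12$.
\end{proof}

Now take $G'=A_4\times\mathbb Z_2$ and $\mathcal C'=\mathcal C\times\mathbb Z_2$, and mark the associated objects with a prime. The space $V'=V^0\oplus V^1$ is the sum of two copies of $V$, with basis $e_a^i$, and
\[ \sigma'(e^i_a\otimes e^j_b)=e^j_{b\circ a}\otimes e^i_a. \]

\begin{prop}\label{nonexist}
The calculus on $G'$ satisfies \eqref{hyp}, but the metric $g'$ has no Levi-Civita connection.
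\end{prop}

\begin{proof}
Write $V'=V\otimes\IC^2$. Then $\sigma'=\sigma\otimes\tau$, where $\tau$ is the flip of $\IC^2\otimes\IC^2$. The orders of $\sigma$ and $\tau$ are coprime, so averaging over the six powers of $\sigma'$ gives
\[ P'=P\otimes\tfrac12(1+\tau),\qquad S'=S\otimes\mathrm{Sym}^2\IC^2. \]
The map in \eqref{hyp} for $\sigma'$ is thus the tensor product of the corresponding maps for $\sigma$ and $\tau$. The first is bijective by Lemma \ref{hypholds}, and the second by the braid argument of Corollary \ref{involutive}.

Suppose that $N$ defines a Levi-Civita connection. As it is torsionless, there is a linear map $L':V'\to S'$ with $N(v)=-\theta'\otimes v-v\otimes\theta'+L'(v)$. Hence
\[ \sigma'N(e^1_c)=-\sum_{a,i}e^1_{c\circ a}\otimes e^i_a-\theta'\otimes e^1_c+L'(e^1_c). \]
The first sum has no component in $V^0\otimes V^1$. Identifying that summand with $V\otimes V$, we see that the component of $\sigma'N(e_c^1)$ in it is $(L-A)(e_c)$ for some linear map $L:V\to S$. Consequently, the $V^0$-component of $\Psi'(\sigma'N)(e^1_c\otimes e^1_d)$ is $\Psi(L-A)(e_c\otimes e_d)$.

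The copy of $S$ in $V^1\otimes V^1$ lies in $S'$. Compatibility therefore gives $\Psi(L-A)=0$ on $S$, which contradicts Lemma \ref{obstruction}.
\end{proof}

\begin{rmk}
The step of \cite{BM} which fails is Lemma 4.8, where $\sigma$ is claimed to be $g^{(2)}$-self-adjoint for every bi-invariant metric. Its proof evaluates the right linear extension of $g^{(2)}$ on tensors that are not left-invariant by the formula $g\,g_{23}$. On $\E^{\tensora4}$, that formula presupposes left linearity of $g$. In the two examples, \eqref{hyp} holds and \eqref{criterion} fails by Theorem \ref{main}. So $S^\perp\ne F$, and $\sigma$ is not self-adjoint.
\end{rmk}

We close with the limits of these results. They concern the two-forms and the compatibility condition of \cite{BM}, and say nothing about the different notions in \cite{HS} and \cite{NML}. For the $4D_\pm$ calculi on $SU_q(2)$, Mukhopadhyay (\cite{Mu}) verifies \eqref{hyp} for all but finitely many $q$ and then appeals to Theorem 7.9 of \cite{BM}. Corollary \ref{corrected} justifies the conclusion for metrics satisfying \eqref{slide2}. We have not determined which of the other bi-invariant metrics on these calculi satisfy \eqref{criterion}.

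\end{document}
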